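\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}
\title[Unipotent groups over division rings]{Unipotent groups over division rings\\ of characteristic greater than $n^2/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group of $n\times n$ matrices over a division ring $D$ is unipotent if $(g-1)^n=0$ for each of its elements $g$. The Kolchin--Kaplansky problem asks whether such a group is conjugate to a group of unitriangular matrices. Mochizuki gave a positive answer when the characteristic of $D$ is zero or a prime $p>(n-1)\lceil n/2\rceil$.

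We prove that $p>n^2/4$ is sufficient. More precisely, in any unipotent group in characteristic $p$, the elements whose Jordan block sizes $\lambda_i$ satisfy $\sum_i\lfloor\lambda_i^2/4\rfloor<p$ generate a unitriangularizable normal subgroup. It follows that for $n=5$ the answer is positive in every characteristic other than $5$. The main step is an interpolation result for polynomial matrices, proved by estimating the dimension of a cokernel in two ways. The problem is not solved here in full.
\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be a division ring. A matrix $g\in\GL_n(D)$ is called \emph{unipotent} if $(g-1)^n=0$, and a subgroup of $\GL_n(D)$ is called unipotent if it consists of unipotent matrices. A subgroup is \emph{unitriangularizable} if it is conjugate in $\GL_n(D)$ to a group of upper triangular matrices with ones on the diagonal. Every unitriangularizable group is unipotent, and Kolchin \cite{kol} proved the converse when $D$ is a field. The Kolchin--Kaplansky problem asks whether the converse holds over an arbitrary division ring; see \cite{kap} and \cite[\S\,1.3]{sh-we}. The usual proof over a field relies on traces, which are not available in general.

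Mochizuki \cite{moc} proved that the answer is positive if the characteristic of $D$ is zero or a prime
\begin{equation}\label{e-moc}
p>(n-1)\bigl(n-\lfloor n/2\rfloor\bigr).
\end{equation}
Derakhshan and Wagner \cite{de-wa} dealt with characteristic $2$; see also \cite{sup,kor} for further work on the problem. As far as we know, \eqref{e-moc} is the best general bound in the literature. In this paper we lower it by a factor asymptotically equal to $2$.

\begin{theorem}\label{t-main}
Let $D$ be a division ring of prime characteristic $p>n^2/4$. Then every unipotent subgroup of $\GL_n(D)$ is unitriangularizable.
\end{theorem}

Theorem~\ref{t-main} is a special case of a result that has no restriction on $p$ or $n$. Just as over a field, a nilpotent matrix over $D$ is conjugate to a direct sum of Jordan blocks. If $g$ is unipotent and the blocks of $g-1$ have sizes $\lambda_1,\dots,\lambda_s$, we define the \emph{weight} of $g$ by
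$$
w(g)=\sum_{i=1}^s\left\lfloor \lambda_i^2/4\right\rfloor .
$$

\begin{theorem}\label{t-loc}
Let $D$ be a division ring of prime characteristic $p$, and $G$ a unipotent subgroup of $\GL_n(D)$. Then the elements $g\in G$ with $w(g)<p$ generate a unitriangularizable normal subgroup of $G$.
\end{theorem}

If a unipotent group is generated by elements satisfying $(g-1)^m=0$, then Theorem~\ref{t-loc} gives the sufficient condition $p>mn/4$, which is linear in $n$ (Corollary~\ref{c-lin}). The theorem also restricts the exponent of an irreducible unipotent group (Corollary~\ref{c-irr}). For $n=5$, where \eqref{e-moc} requires $p\geq 13$, this leaves only one characteristic.

\begin{corollary}\label{c-five}
Let $D$ be a division ring of prime characteristic $p$, let $n\leq 5$, and suppose that $(n,p)\ne(5,5)$. Then every unipotent subgroup of $\GL_n(D)$ is unitriangularizable.
\end{corollary}

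These results fall short of a complete solution of the Kolchin--Kaplansky problem. For $p\leq n^2/4$ we prove unitriangularizability only in the situations just described. In particular, we do not know whether a bound linear in $n$ is sufficient for all unipotent groups.

The plan of the proof is to replace the integer exponent in $g^jh$ by a central indeterminate $t$, and then to pass to a Lie ring of nilpotent matrices. This plan is not new: interpolation and Lie ring arguments for unipotent groups go back to Heineken \cite{hei} and Mochizuki \cite{moc}, and the last step is Jacobson's form of Engel's theorem \cite{jac}. What is new is the proof that $g^th$ is unipotent. Instead of bounding the degrees of the entries of a polynomial matrix that vanishes at the points of the prime field, we estimate the dimension of the cokernel of $g^th-1$ modulo its nilpotent part. Over a field this dimension would be the degree of a determinant. If $g^th$ is not unipotent, then the dimension is at least $p$, while it is always at most $w(g)$.

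In \S\,\ref{s-pre} we collect properties of nilpotent and unipotent matrices. The interpolation result is proved in \S\,\ref{s-int}, the theorems in \S\,\ref{s-main}, and the corollaries in \S\,\ref{s-cor}.

Matrices act on the left on columns, which form a right module, and all dimensions are right dimensions. Indeterminates are always central. For a division ring $E$, the ring $E[t]$ is a left and right principal ideal domain, and $E(t)$ denotes its division ring of fractions. For matrices $x,y$ we write $[x,y]=xy-yx$; longer brackets are left-normed. A \emph{Lie subring} of $M_n(D)$ is an additive subgroup closed under this operation.

\section{Properties of nilpotent and unipotent matrices}\label{s-pre}

Put $V=D^n$. We say that a subset $K\subseteq M_n(D)$ is \emph{nilpotent} if for some $k$ all products of $k$ elements of $K$ are zero. For such a subset let
\begin{equation}\label{e-flag}
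V_i=\{v\in V\mid x_1\cdots x_iv=0\text{ for all }x_1,\dots,x_i\in K\},\qquad V_0=0.
\end{equation}
These are subspaces, and $KV_i\subseteq V_{i-1}$. If $V_i=V_{i+1}$, then the chain is constant from that point on. Since it reaches $V$, we have $V_n=V$, so we can always take $k=n$. In a basis adapted to this chain all elements of $K$ are strictly upper triangular. Consequently, a group $G$ is unitriangularizable if and only if the set $\{g-1\mid g\in G\}$ is nilpotent.

The first lemma is a special case of Jacobson's theorem on weakly closed sets \cite{jac}. We include the short proof.

\begin{lemma}\label{l-jac}
A Lie subring $L$ of $M_n(D)$ consisting of nilpotent matrices is a nilpotent subset.
\end{lemma}

\begin{proof}
The length $k=n$ works for every nilpotent subset, so by Zorn's lemma $L$ has a Lie subring $K$ that is maximal among those which are nilpotent subsets. Suppose that $K\ne L$.

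For $y\in L$ and $x_1,\dots,x_{2n-1}\in K$, every monomial in the expansion of $[y,x_1,\dots,x_{2n-1}]$ has at least $n$ consecutive factors from $K$. Hence this bracket is zero. Starting from any element of $L\setminus K$ and taking brackets with elements of $K$ for as long as it is possible to stay outside $K$, we therefore find $y\in L\setminus K$ such that $[y,K]\subseteq K$. Then $K_1=K+{\mathbb Z}y$ is a Lie subring.

Let $V_i$ be the subspaces \eqref{e-flag} for $K$. For $x_1,\dots,x_i\in K$, the difference $x_1\cdots x_iy-yx_1\cdots x_i$ is a sum of products of $i$ elements of $K$. It follows that $yV_i\subseteq V_i$. On $V_i/V_{i-1}$ the elements of $K$ act as zero, and $y^n=0$. Thus every product of $n$ elements of $K_1$ maps $V_i$ into $V_{i-1}$, and every product of $n^2$ elements of $K_1$ is zero. This contradicts the maximality of $K$.
\end{proof}

The next lemma is well known.

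\begin{lemma}\label{l-lf}
In characteristic $p$, a locally finite unipotent subgroup $G$ of $\GL_n(D)$ is unitriangularizable.
\end{lemma}

\begin{proof}
Since $g^{p^k}-1=(g-1)^{p^k}$, the group $G$ is a $p$-group. Any $n$ elements $g_1,\dots,g_n\in G$ generate a finite $p$-group, whose augmentation ideal over $\F_p$ is nilpotent. Hence $\{g_1-1,\dots,g_n-1\}$ is a nilpotent subset, and $(g_1-1)\cdots(g_n-1)=0$.
\end{proof}

The weight is invariant under conjugation and does not change when the division ring is enlarged. The following properties are immediate from the definition.

\begin{lemma}\label{l-w}
Let $g\in\GL_n(D)$ be unipotent.

{\rm (a)} If $(g-1)^m=0$, then $w(g)\leq mn/4$. In particular, $w(g)\leq n^2/4$.

{\rm (b)} If $(g-1)^2=0$, then $w(g)$ is the rank of $g-1$.
\end{lemma}

Now let $E$ be a division ring of prime characteristic $p$, and let $g\in\GL_n(E)$ be unipotent with $w(g)<p$. Since $(p+1)^2/4\geq p$, all Jordan blocks of $g-1$ have size at most $p$, so that $(g-1)^p=0$. We put
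$$
\log g=\sum_{i=1}^{p-1}\frac{(-1)^{i-1}}{i}(g-1)^i,
\qquad
g^t=\sum_{i=0}^{p-1}\frac{(\log g)^i}{i!}\,t^i\in M_n(E[t]).
$$
The usual identities for the exponential and logarithmic series in a variable $z$, taken modulo $z^p$, have no denominators divisible by $p$. Hence the value of $g^t$ at an integer $t=j$ is the power $g^j$, and $g^t$ is invertible in $M_n(E[t])$ with inverse $g^{-t}$. Furthermore, $\log g$ is the product of $g-1$ and an invertible matrix commuting with it. The corresponding powers of $\log g$ and $g-1$ therefore have equal ranks, and these two matrices have Jordan blocks of the same sizes.

The weight measures how far $g^t$ is from preserving degrees. Let $P_k$ be the $E$-space of columns in $E[t]^n$ all of whose entries have degree at most $k$.

\begin{lemma}\label{l-deg}
For $g$ as above and every $k\geq n$,
$$
\dim_E\,(P_k+g^tP_k)/P_k\leq w(g).
$$
\end{lemma}

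\begin{proof}
Put $X=\log g$, and choose a basis of $E^n$ consisting of Jordan chains for $X$. Write a chain of length $\lambda$ as $e_1,\dots,e_\lambda$, where $Xe_i=e_{i+1}$ for $i<\lambda$ and $Xe_\lambda=0$, and set $c=\lceil\lambda/2\rceil$. The space $P_k$ has a basis formed by the columns $e_it^a$ with $0\leq a\leq k$, taken over all the chains. Let $Q$ be the span of the columns
$$
e_it^a\qquad\text{with }\ 0\leq a\leq k+i-c,
$$
again taken over all the chains. Then $tXQ\subseteq Q$, and so $g^tQ\subseteq Q$.

Write $P_k=(P_k\cap Q)\oplus U$. A chain of length $\lambda$ contributes $\sum_{i<c}(c-i)$ to $\dim U$, and $\sum_{i>c}(i-c)$ to $\dim Q/(P_k\cap Q)$. The sum of these two contributions is
$$
\sum_{i=1}^{\lambda}|i-c|=\lfloor\lambda^2/4\rfloor .
$$
Since $P_k+g^tP_k\subseteq P_k+Q+g^tU$, we obtain
$$
\dim\,(P_k+g^tP_k)/P_k\leq\dim Q/(P_k\cap Q)+\dim U=w(g).\qedhere
$$
\end{proof}

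\section{Interpolation}\label{s-int}

The following proposition is the only place where the comparison between $w(g)$ and $p$ is used in full.

\begin{proposition}\label{p-int}
Let $E$ be a division ring of prime characteristic $p$, and let $g,h\in\GL_n(E)$. Suppose that $g$ is unipotent with $w(g)<p$, and that $g^jh$ is unipotent for $j=0,1,\dots,p-1$. Then $(g^th-1)^n=0$ in $M_n(E[t])$.
\end{proposition}

\begin{proof}
Put $R=E[t]$, and regard $A=g^th-1$ as an endomorphism of the right $R$-module $F=R^n$. Let
$$
F_0=\bigcup_{i\geq1}\ker A^i,\qquad \Lambda=F/F_0.
$$
Then $A$ induces an injective endomorphism $\bar A$ of $\Lambda$. If $v\in F$, $0\ne r\in R$ and $vr\in F_0$, then $(A^iv)r=0$ for some $i$, whence $v\in F_0$. Thus $\Lambda$ is torsion-free. Being finitely generated over a left and right principal ideal domain, it is free.

Suppose that $\Lambda\ne0$. We estimate the dimension over $E$ of the $R$-module
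$$
C=\Lambda/\bar A\Lambda
$$
from below and from above.

For each $j\in\F_p$ the element $t-j$ is central in $R$, and $\Lambda/\Lambda(t-j)\ne0$ because $\Lambda$ is free and nonzero. This module is a quotient of $F/F(t-j)\cong E^n$, on which $A$ acts as the nilpotent matrix $g^jh-1$. Hence the map induced by $\bar A$ on $\Lambda/\Lambda(t-j)$ is nilpotent, and in particular is not surjective. This means that $C/C(t-j)\ne0$. The polynomials $t-j$ are pairwise coprime in $\F_p[t]$, so by the Chinese remainder theorem $C$ maps onto
$$
\bigoplus_{j\in\F_p}C/C(t-j).
$$
Therefore
\begin{equation}\label{e-low}
\dim_E C\geq p.
\end{equation}

For the upper estimate, let $k\geq n$ and let $\Lambda_k$ be the image of $P_k$ in $\Lambda$. The matrix $h$ is constant, so $hP_k=P_k$ and $P_k+AP_k\subseteq P_k+g^tP_k$. By Lemma~\ref{l-deg},
$$
\dim(\Lambda_k+\bar A\Lambda_k)\leq\dim\Lambda_k+w(g).
$$
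The space $\Lambda_k$ is finite-dimensional and $\bar A$ is injective, so $\dim\bar A\Lambda_k=\dim\Lambda_k$. Consequently,
$$
\dim\,(\Lambda_k+\bar A\Lambda_k)/\bar A\Lambda_k\leq w(g).
$$
The space on the left maps onto the image of $\Lambda_k$ in $C$. These images form an ascending chain with union $C$. Hence $\dim_E C\leq w(g)<p$, contrary to \eqref{e-low}.

Thus $F=F_0$. Since $F$ is finitely generated, $A$ is nilpotent. As $A$ is an $n\times n$ matrix over the division ring $E(t)$, it follows that $A^n=0$.
\end{proof}

Because $E$ is arbitrary in Proposition~\ref{p-int}, the indeterminates can be introduced one at a time, with no further condition on $p$.

\begin{lemma}\label{l-many}
Let $D$ be a division ring of prime characteristic $p$, and $G$ a unipotent subgroup of $\GL_n(D)$. If $h,g_1,\dots,g_k\in G$ and $w(g_i)<p$ for all $i$, then
$$
\bigl(g_1^{t_1}\cdots g_k^{t_k}h-1\bigr)^n=0
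\qquad\text{in }M_n(D[t_1,\dots,t_k]).
$$
\end{lemma}

\begin{proof}
We use induction on $k$, for all $h\in G$ simultaneously. For $k=0$ the assertion is the hypothesis on $G$. For $k\geq1$ put
$$
E=D(t_1)\cdots(t_{k-1}),\qquad u=g_1^{t_1}\cdots g_{k-1}^{t_{k-1}}\in\GL_n(E).
$$
For every integer $j$ the element $g_k^jh$ lies in $G$, so $ug_k^jh$ is unipotent by induction. Its conjugate $g_k^j(hu)$ is then unipotent as well. Proposition~\ref{p-int}, applied over $E$ to $g_k$ and $hu$, shows that $(g_k^{t_k}hu-1)^n=0$. Conjugating by $u$ we obtain $(ug_k^{t_k}h-1)^n=0$. This is the required equation, since $D[t_1,\dots,t_k]$ is a subring of $E[t_k]$.
\end{proof}

\section{Unipotent groups}\label{s-main}

\begin{proof}[Proof of Theorem~\ref{t-loc}]
Let $S=\{g\in G\mid w(g)<p\}$. This set is invariant under conjugation, so $\langle S\rangle$ is normal in $G$.

For $g\in S$ and $f\in\F_p[t]$, let $g^f$ be the result of substituting $f$ for $t$ in $g^t$. Its inverse is $g^{-f}$. Let $H$ be the subgroup of $\GL_n(D[t])$ generated by all these matrices. Every $a\in H$ has the form $g_1^{f_1}\cdots g_k^{f_k}$ with $g_i\in S$. The polynomials $f_i$ are central, so we may substitute them for the $t_i$ in Lemma~\ref{l-many}, with $h=1$. This gives
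\begin{equation}\label{e-H}
(a-1)^n=0\qquad\text{for all }a\in H.
\end{equation}

Let $L$ be the set of all $x\in M_n(D)$ for which there are an integer $d\geq1$ and an element $a\in H$ such that
\begin{equation}\label{e-L}
a\equiv1+t^dx\pmod{t^{d+1}}.
\end{equation}
Comparing the coefficients of $t^{dn}$ in \eqref{e-H}, we see that $x^n=0$ for every $x\in L$. Taking $a=g^t$, we see that $\log g\in L$ for every $g\in S$.

We claim that $L$ is a Lie subring. The substitution $t\mapsto t^e$ maps $H$ into itself for each positive integer $e$, so the number $d$ in \eqref{e-L} can be replaced by any of its positive multiples. Given $x,y\in L$, we can therefore choose $a,b\in H$ with $a\equiv1+t^dx$ and $b\equiv1+t^dy$ modulo $t^{d+1}$ for the same $d$. Then
$$
ab^{-1}\equiv1+t^d(x-y)\pmod{t^{d+1}}
$$
and
$$
a^{-1}b^{-1}ab=1+a^{-1}b^{-1}[a-1,b-1]\equiv1+t^{2d}[x,y]\pmod{t^{2d+1}}.
$$
Hence $x-y$ and $[x,y]$ belong to $L$, as claimed.

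By Lemma~\ref{l-jac}, the set $L$ is nilpotent. Thus in a suitable basis all the matrices $\log g$, $g\in S$, are strictly upper triangular. Since $g-1$ is a polynomial in $\log g$ over $\F_p$ without constant term, all elements of $S$ are upper unitriangular in this basis. So are all elements of $\langle S\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
By Lemma~\ref{l-w}(a), every element $g$ of the group satisfies $w(g)\leq n^2/4<p$. The result follows from Theorem~\ref{t-loc}.
\end{proof}

Lemma~\ref{l-w}(a) and Theorem~\ref{t-loc} also give the following.

\begin{corollary}\label{c-lin}
Let $G$ be a unipotent subgroup of $\GL_n(D)$ generated by elements $g$ such that $(g-1)^m=0$. If $D$ has prime characteristic $p>mn/4$, then $G$ is unitriangularizable.
\end{corollary}

\section{Irreducible groups and small dimensions}\label{s-cor}

A subgroup of $\GL_n(D)$ is \emph{irreducible} if it leaves invariant no subspace of $D^n$ other than $0$ and $D^n$. A group is unitriangularizable exactly when it acts trivially on every factor of a maximal chain of invariant subspaces. Thus the Kolchin--Kaplansky problem asks whether all irreducible unipotent groups are trivial.

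\begin{corollary}\label{c-irr}
Let $D$ be a division ring of prime characteristic $p$, and $G$ an irreducible unipotent subgroup of $\GL_n(D)$.

{\rm (a)} Every nontrivial element of $G$ has weight at least $p$.

{\rm (b)} If $q=p^k$ with $k\geq1$ and $n<q+p$, then the exponent of $G$ divides $q$.
\end{corollary}

\begin{proof}
(a) By Theorem~\ref{t-loc}, the elements of weight less than $p$ generate a unitriangularizable normal subgroup $N$. The subspace of vectors fixed by $N$ is nonzero and $G$-invariant. It is therefore the whole space, and $N=1$.

(b) Let $g\in G$. Since $n<2q$, the matrix $g^q-1=(g-1)^q$ has square zero. If $\lambda_i$ are the sizes of the Jordan blocks of $g-1$, then by Lemma~\ref{l-w}(b)
$$
w(g^q)=\sum_i\max\{\lambda_i-q,0\}\leq\max\{n-q,0\}<p.
$$
Hence $g^q=1$ by (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-five}]
Passing to the factors of a maximal chain of invariant subspaces, we may assume that the group $G$ is irreducible; the hypothesis on $(n,p)$ is preserved. If $p\geq7$, or if $p=5$ and $n\leq4$, then $p>n^2/4$ and Theorem~\ref{t-main} applies.

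If $p=3$, then the exponent of $G$ divides $3$ by Corollary~\ref{c-irr}(b) with $q=3$. If $p=2$, then the exponent divides $4$ by the same corollary with $q=4$. Groups of exponent dividing $3$ or $4$ are locally finite by the theorems of Burnside \cite{bur} and Sanov \cite{san}. Hence $G$ is unitriangularizable by Lemma~\ref{l-lf}.
\end{proof}

In the excluded case $n=p=5$, a unipotent matrix with more than one Jordan block has weight at most $4$. So by Corollaries~\ref{c-five} and~\ref{c-irr} and Lemma~\ref{l-lf}, a counterexample in dimension $5$ would have to be an irreducible group of exponent $5$ that is not locally finite, in which every nontrivial element has a single Jordan block. Such elements have weight $6$, so Theorem~\ref{t-loc} gives no information about them.

\end{document}
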